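# Smooth Boundaries Protect More Edge Channels than the Chern Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Hall physics with ultracold atoms takes place in smooth traps, whose edges contain many counterpropagating modes. The bulk–edge correspondence fixes only their net number. We prove that a smooth boundary protects more channels, as many as the total variation of the Hall integer across the edge. In a trapped Hofstadter stripe of width of order $L$, the conductance is at least $\sum_n|C_n|$ rather than $|\sum_n C_n|$, where $C_n$ are the Chern numbers of the bands below the Fermi energy. This holds up to exponentially small errors, for every disorder configuration whose amplitude is less than half the width of the gaps, and for times exponentially long in $L$. The count is optimal, can be large around a topologically trivial core, and is unbounded at irrational flux. We also find the exact exponent of the worst-case tunnelling time between channels, and show that the same count bounds the Bragg signal from below.

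## I. Introduction

Artificial gauge fields allow neutral atoms in optical lattices to simulate Chern insulators. The boundary of such a sample is usually a smooth trap. Its effect on edge states was studied by Stanescu, Galitski and Das Sarma [1] and by Buchhold, Cocks and Hofstetter [2]. Reference [2] found numerically that the net number $\nu$ of edge modes is independent of the trap, that auxiliary modes appear in counterpropagating pairs, and that the edge spectrum survives moderate disorder. Later work computed local Chern markers in traps [3], observed drift reversal at trap-induced boundaries [4], and discussed counterpropagating channels in smoothly confined Chern insulators [5].

The net number is now under rigorous control, including disorder and curved edges [6–9]. It forces absolutely continuous spectrum [10] and, in scattering models, a conductance of at least $|\nu|$ [11]. For periodic lattices with soft walls, Ref. [12] computes the spectral flow under translation of the wall. None of these theorems protects a counterpropagating pair.

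The picture behind our work comes from semiconductors. Beenakker and MacDonald assigned an edge channel to each jump of the filling factor between insulating regions [13], and a smooth potential is expected to suppress scattering between channels exponentially [14]. Long survival of the two edge currents of a continuum Hall strip was proved in Ref. [15]. In a lattice the jumps have both signs, and the region between two insulators can be a wide, disordered metal. We determine how many channels are protected there, without expanding in the disorder or averaging over it.

Section II defines the model. In Sec. III we prove the conductance bound and its optimality. Section IV treats two probes, strip populations and Bragg spectroscopy, and Sec. V concludes.

## II. The model

We consider spin-polarized fermions on $\mathbb Z^2$ and set the hopping, the lattice spacing and $\hbar$ to one. The Hofstadter Hamiltonian with flux $\alpha$ is

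$$(H_0\psi)(x,y)=-\sum_\pm\left[\psi(x\pm1,y)+e^{\pm2\pi i\alpha x}\psi(x,y\pm1)\right].$$

With $X,Y$ the position operators, the trapped system is

$$H=H_0+v(X/L)+U+K. \tag{1}$$

The profile $v$ is continuous and is constant far to the left and far to the right. An example is the trap of Ref. [2], capped outside the cloud: $v(s)=V_0\min(|s|,1)^\delta$. The disorder $U$ is any real potential with $|U|\le w$.

Fix an energy $E$. A *lane* is a closed interval of positive length on which

$$\operatorname{dist}\big(E-v(s),\operatorname{spec}H_0\big)>w .$$

We choose disjoint lanes $\Lambda_0<\dots<\Lambda_n$, the first and last being half-lines. Column $x$ belongs to lane $j$ if $x/L\in\Lambda_j$.

The term $K$ is any self-adjoint operator with norm and hopping range at most a fixed number $R$, and with no matrix element that involves a lane site. Between the lanes, therefore, the perturbation need not be small.

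Constants $C,c>0$ may depend on the fixed data and on test functions, but never on $L$, $U$, $K$ or the time $T$. We write $1_x$ for the projection on column $x$, and set $\theta=1_{y>0}$ and $\bar\theta=1-\theta$.

## III. Edge channels in the stripe geometry

### A. Identification of the soft-boundary invariant

We use the following form of the bulk–edge correspondence (Ref. [8], Theorem 1, for a straight interface). Let a bounded, finite-range Hamiltonian $H'$ coincide with $H_-$ for $x\ll0$ and with $H_+$ for $x\gg0$. Let $\varphi\in C_c^\infty$ be supported in a common gap of $H_\pm$, with Hall integers $\nu_\pm$. Then

$$2\pi\operatorname{tr}\big(\varphi(H')\,i[H',\theta]\big)=(\nu_+-\nu_-)\int\varphi . \tag{2}$$

This also fixes our sign convention.

Let $\nu_j$ be the Hall integer of the gap of $H_0$ that contains $E-v(\Lambda_j)$. Adding $U$ does not close this gap, so it leaves $\nu_j$ unchanged. Define

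$$c_j=\nu_j-\nu_{j-1},\qquad N=\sum_{j=1}^n\max(c_j,0). \tag{3}$$

The opacity of a lane is measured by a tunnelling action. Put $H_0(b)=e^{bX}H_0e^{-bX}$ and

$$\gamma_w(\lambda)=\sup\{a\ge0:\ \|(H_0(b)-\lambda)^{-1}\|<1/w\ \text{ for all }|b|\le a\},$$

$$A_j=\int_{\Lambda_j}\gamma_w(E-v(s))\,ds,\qquad A=\min_jA_j . \tag{4}$$

For $w=0$ the condition means invertibility. The function $\gamma_w$ is lower semicontinuous and increases to $\gamma_0$ as $w\downarrow0$. Since $\|H_0(b)-H_0\|\le2\sinh|b|$,

$$\gamma_w(\lambda)\ge\operatorname{arcsinh}\tfrac12\big[\operatorname{dist}(\lambda,\operatorname{spec}H_0)-w\big].$$

Hence $A>0$, and the outer lanes have infinite action.

For $\alpha=p/q$, Chambers' relation [16] gives the characteristic polynomial of the Bloch matrix as $F(\lambda)\pm2(\cos qk_x+\cos qk_y)$, with $F$ a polynomial. After the shift $k_x\to k_x+ib$, its first zero in a gap occurs at $2\cosh qb=|F(\lambda)|-2$. Thus

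$$\gamma_0(\lambda)=\frac1q\operatorname{arccosh}\Big(\frac{|F(\lambda)|}2-1\Big). \tag{5}$$

We define the conductance by a quench, which needs no leads. Let $I=[E-\Delta,E+\Delta]$ and $I_0=(E-\Delta/2,E+\Delta/2)$, and let $g\in C_c^\infty(I_0)$ be real and nonzero. To a stationary background, add atoms in the lower half of the stripe with one-body density matrix $g(H)\bar\theta g(H)$. With $u=e^{-iHT}g(H)$, the number of these atoms in the upper half at time $T$ and the conductance are

$$Q(T)=\|\theta u\bar\theta\|_{\rm HS}^2,\qquad G(T)=\frac{2\pi Q(T)}{T\int g^2}. \tag{6}$$

In a clean stripe, $G(T)$ tends to the Landauer number of upward modes, averaged with weight $g^2$.

**Theorem 1.** *For every $0<A'<A$ there is $\Delta>0$ such that, for all large $L$, all $U$ and $K$, and all $T\ge1$,*

$$G(T)\ \ge\ N-Ce^{-A'L/2}-CTe^{-A'L}. \tag{7}$$

Consider a symmetric trap with $v(0)=0$ that increases with $|s|$ and is empty far from its center. From left to right the lanes have labels $0,\nu^{(1)},\dots,\nu^{(r)},\dots,\nu^{(1)},0$. Here $\nu^{(i)}$ label, from the bottom up, the chosen gaps below or containing $E$. With $\nu^{(0)}=0$,

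$$N=\sum_{i=1}^r|\nu^{(i)}-\nu^{(i-1)}|. \tag{8}$$

If all these gaps are used, this is $\sum_n|C_n|$, where touching bands count as one band. The gap labels listed in Ref. [2] give the following values.

| $E$ lies in | gap 1 | gap 2 | gap 3 | gap 4 | above all bands |
|---|---|---|---|---|---|
| $\alpha=1/6$: $\lvert\nu\rvert$ | 1 | 2 | 2 | 1 | 0 |
| $\alpha=1/6$: $N$ | 1 | 2 | 6 | 7 | 8 |
| $\alpha=2/5$: $\lvert\nu\rvert$ | 2 | 1 | 1 | 2 | 0 |
| $\alpha=2/5$: $N$ | 2 | 5 | 7 | 10 | 12 |

For $\alpha=1/6$ one has $F=\lambda^6-12\lambda^4+24\lambda^2-4$, and the narrowest gap has width $\sqrt2-\sqrt{5-\sqrt{21}}>0.76$. All entries then hold for $w\le0.38$. After an energy shift, the disorder of Ref. [2] has $w=0.25$.

For odd $q$ all gaps are open [17]. Up to an overall sign, the label of gap $i$ satisfies $p\nu\equiv i\pmod q$ and $|\nu|<q/2$ [18]. If $p\bar p\equiv1\pmod q$ with $0<\bar p<q$, each jump is therefore $\bar p$ or $\bar p-q$. The $q$ jumps sum to zero, so exactly $\bar p$ of them are negative. A stripe with a completely filled, trivial core thus has

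$$N=2\bar p\,(q-\bar p),$$

which equals $(q^2-1)/2$ at $\alpha=2/q$.

For irrational $\alpha$ the spectrum is a Cantor set [19], so infinitely many gaps lie below any $E>\min\operatorname{spec}H_0$. Their Hall integers are distinct, because the Hall integer determines the density modulo one [20]. Hence $N$ exceeds any given number for a suitable choice of lanes and small enough $w>0$.

### B. Insulating lanes

Fix $A''\in(A',A)$. Let $v_j$ equal $v$ on $\Lambda_j$, continued by its end values. By lower semicontinuity there is a continuous $a_j>0$, constant near $\pm\infty$, with

$$a_j(s)<\gamma_w(E-v_j(s)),\qquad \int_{\Lambda_j}a_j>A''.$$

Put $\Phi_j(x)=L\int_0^{x/L}a_j$ and $\tilde H_j=H_0+U+v_j(X/L)$. We write $P_I(H')$ for the spectral projection of $H'$ on $I$, and $P_I=P_I(H)$. The first lemma is a Combes–Thomas estimate [21] with a position-dependent rate.

**Lemma 1.** *For small $\Delta$ and large $L$:*

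*(i) If $|z-E|\le2\Delta$, then $\tilde H_j-z$ is invertible and*

$$\|1_x(\tilde H_j-z)^{-1}1_{x'}\|\le Ce^{-|\Phi_j(x)-\Phi_j(x')|}.$$

*(ii) Let $\chi$ project on an interval or half-line of columns, and let $H'$ be self-adjoint with $\chi H'=\chi\tilde H_j$. For each of these columns, $\|1_xP_I(H')\|\le Ce^{-\varrho(x)}$, where $\varrho(x)$ is the minimum of $|\Phi_j(x)-\Phi_j(x')|$ over the end columns $x'$.*

*Proof.* For $\tau\in[-1,1]$ let $B=e^{\tau\Phi_j}(\tilde H_j-E)e^{-\tau\Phi_j}$, defined by its matrix elements. Freezing its coefficients at $s$ gives

$$B_s=H_0(\tau a_j(s))+U+v_j(s)-E .$$

By Eq. (4) and compactness, $\|B_s^{-1}\|\le M$ uniformly in $s$, $\tau$ and $U$.

Take a partition $\sum_ip_i(x)^2=1$ with bounded overlaps. Let $p_i$ be supported on $O(\sqrt L)$ columns around $Ls_i$ and have slope $O(L^{-1/2})$. Then

$$\|p_i\psi\|\le M\big(\|p_iB\psi\|+\|[B,p_i]\psi\|+\|(B_{s_i}-B)p_i\psi\|\big).$$

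Summing squares and using uniform continuity of $a_j$ and $v_j$ gives $\|\psi\|\le M\|B\psi\|+o(1)\|\psi\|$. The same holds for $B^\dagger$, which corresponds to $-\tau$. So $\|B^{-1}\|\le2M$. If $8M\Delta\le1$, replacing $E$ by $z$ at most doubles this bound.

The bound also holds for complex $\tau$ with $|\operatorname{Re}\tau|\le1$, by unitary equivalence. For imaginary $\tau$, the $(x,x')$ block of the inverse is $e^{\tau[\Phi_j(x)-\Phi_j(x')]}1_x(\tilde H_j-z)^{-1}1_{x'}$. Analytic continuation to $\tau=\pm1$ proves (i).

For (ii), the operator $D=\tilde H_j\chi-\chi H'$ contains only the bonds at the ends of $\chi$. On the range of $P_I(H')$,

$$\chi(H'-z)^{-1}=(\tilde H_j-z)^{-1}\chi+(\tilde H_j-z)^{-1}D(H'-z)^{-1}.$$

Integrate over $|z-E|=2\Delta$. The first term on the right is analytic inside the circle and drops out. Part (i) bounds the second. ∎

In each lane we can now choose a *cut* between columns $x_j$ and $x_j+1$, with $x_j=O(L)$, such that

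$$\|1_xP_I\|\le C\varepsilon\quad(x=x_j,\,x_j+1),\qquad\varepsilon=e^{-A''L/2}. \tag{9}$$

*Strip* $j$ consists of the $O(L)$ columns $x_{j-1}<x\le x_j$. Its projection is $\chi_j$.

We need two more estimates. Fix $h\in C_c^\infty(I)$ with $0\le h\le1$ and $h=1$ on $I_0$, and write $f(\lambda)=\int\hat f(\tau)e^{i\tau\lambda}d\tau$.

**Lemma 2.** *(a) Let $H',H''$ be bounded and self-adjoint, and let $\chi$ be a projection. Suppose that $D=\chi H'-H''\chi$ obeys $\|DP_I(H')\|\le\eta$ and $\|P_I(H'')D\|\le\eta$. Then for $f\in C_c^\infty(I_0)$,*

$$\|\chi f(H')-f(H'')\chi\|\le C\eta\Big(\|f\|_\infty+\int|\tau\hat f(\tau)|\,d\tau\Big).$$

*(b) Suppose that $\|\operatorname{ad}_Y^\ell B\|\le C_\ell(1+T)^\ell$ for all $\ell\ge0$. Then for all $\ell\ge1$,*

$$\|1_x\theta B\bar\theta\|_{\rm HS}^2+\|1_x\bar\theta B\theta\|_{\rm HS}^2\le C'_\ell(1+T)\|1_xB\|^{2-1/\ell}.$$

*Proof.* (a) Duhamel's formula reads

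$$\chi e^{i\tau H'}-e^{i\tau H''}\chi=i\int_0^\tau e^{i(\tau-s)H''}De^{isH'}ds .$$

This has norm at most $|\tau|\eta$ after multiplication by $P_I(H')$ on the right, or by $P_I(H'')$ on the left. Since $f=hf$, the operator to be bounded equals

$$[\chi h(H')-h(H'')\chi]f(H')+h(H'')[\chi f(H')-f(H'')\chi],$$

and the claim follows by Fourier transformation.

(b) Consider the row of $B$ at a site of column $x$ whose distance from the opposite half-plane is $d$. Its restriction to that half-plane has norm at most $\min\{\|1_xB\|,\,C_\ell(1+T)^\ell d^{-\ell}\}$. Sum the squares over $d\ge1$. ∎

Part (b) applies to $u$. Indeed, all multiple commutators of $Y$ with $H$ are bounded, and $u=\int\hat g(\tau)e^{i(\tau-T)H}d\tau$.

### C. Quantized current of a single strip

The current through the line $y=1/2$ within strip $j$ is $J_j=i[H,\theta]\chi_j$. It is self-adjoint, because no bond crosses both this line and a cut. Its trace norm is $O(L)$.

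**Lemma 3.** *For $\varphi\in C_c^\infty(I_0)$,*

$$2\pi\operatorname{tr}(\varphi(H)J_j)=c_j\int\varphi+O(L\varepsilon).$$

*Proof.* Let $H_j$ coincide with $H$ from lane $j-1$ through lane $j$, with $\tilde H_{j-1}$ further left, and with $\tilde H_j$ further right. By Eq. (2), $2\pi\operatorname{tr}(\varphi(H_j)i[H_j,\theta])=c_j\int\varphi$.

Apply Lemma 1(ii) to $H_j$ on the two half-lines that start at the inner ends of these lanes. At the cuts and outside the strip it gives

$$\|1_xP_I(H_j)\|\le C\varepsilon\, e^{-c\operatorname{dist}(x,\,\text{strip})}.$$

The columns outside the strip therefore contribute $O(\varepsilon^2)$ to the trace.

The operator $\chi_jH-H_j\chi_j$ contains only bonds across the cuts. By Eq. (9) and Lemma 2(a), $\|\chi_j[\varphi(H)-\varphi(H_j)]\chi_j\|\le C\varepsilon$. Multiplying by the trace norm of $J_j$ finishes the proof. ∎

### D. Robustness against disorder

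*Proof of Theorem 1.* Let $\rho=u\bar\theta u^\dagger$ and $\rho'=u\theta u^\dagger$, so that $\rho+\rho'=g(H)^2$. The nonnegative numbers

$$Q_j^\uparrow=\operatorname{tr}(\chi_j\theta\rho),\qquad Q_j^\downarrow=\operatorname{tr}(\chi_j\bar\theta\rho')$$

count the atoms in strip $j$ that have crossed upwards and downwards. They are finite by Lemma 2(b). Positivity gives

$$Q\ \ge\ \sum_{j:\,c_j>0}Q_j^\uparrow\ \ge\ \sum_{j:\,c_j>0}(Q_j^\uparrow-Q_j^\downarrow). \tag{10}$$

Let $W_j=i[H,\chi_j]$, which contains only the horizontal bonds across the two cuts. Then

$$i[H,\theta\chi_j]=J_j+\theta W_j,\qquad i[H,\bar\theta\chi_j]=-J_j+\bar\theta W_j .$$

The row bound in the proof of Lemma 2(b) shows that no flux is lost at $y=\pm\infty$. Therefore

$$\frac d{dT}(Q_j^\uparrow-Q_j^\downarrow)=\operatorname{tr}(g(H)^2J_j)+\operatorname{tr}(\rho\,\theta W_j)-\operatorname{tr}(\rho'\bar\theta W_j). \tag{11}$$

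The first term is independent of time and is given by Lemma 3. The other two describe leakage across the cuts. Together they are bounded in modulus by the sum of $\|1_x\theta u\bar\theta\|_{\rm HS}^2+\|1_x\bar\theta u\theta\|_{\rm HS}^2$ over the four columns next to the cuts. By Eq. (9) and Lemma 2(b), this sum is at most $C(1+T)\varepsilon^{2-1/\ell}$.

At $T=0$ the operator $u=g(H)$ is self-adjoint, so the contributions of $\chi_ju\chi_j$ to $Q_j^\uparrow$ and $Q_j^\downarrow$ cancel. Lemma 2(a) with $H'=H''=H$ gives $\|\chi_jg(H)(1-\chi_j)\|\le C\varepsilon$. Lemma 2(b) then gives

$$|Q_j^\uparrow(0)-Q_j^\downarrow(0)|\le CL\varepsilon^{2-1/\ell}.$$

Integrating Eq. (11) and inserting the result in Eq. (10), we obtain for $T\ge1$

$$G(T)\ge N-CL\varepsilon-C(T+L)\varepsilon^{2-1/\ell}.$$

Choose $\ell$ with $(1-1/2\ell)A''>A'$. This yields Eq. (7). ∎

Only the net chirality of each strip enters this proof. Nothing is assumed about the motion inside a strip, which may be ballistic, diffusive or partly localized.

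### E. Removal of the unprotected modes

A clean strip can contain many more than $|c_j|$ modes. None of the extra ones is protected.

**Theorem 2.** *For $U=0$, some fixed $R$, small $\Delta$ and all large $L$, there is a perturbation $K$, translation invariant along $y$, for which*

$$G(T)=N+O(1/T)\qquad(1\le T\le e^{cL}).$$

*Proof.* *Step 1: an interface with exactly $|c_j|$ modes.* Let $H_j^\sharp$ be a clean Hamiltonian whose potential is constant on each side of a window of $3r$ columns. The two constants are the values of $v$ at the facing ends of $\Lambda_{j-1}$ and $\Lambda_j$. At momentum $k$ along $y$, it is a real Jacobi matrix with off-diagonal entries $-1$. We will choose its diagonal entries $d_x(k)$ inside the window.

The solutions at energy $E$ that decay to the left and to the right define two lines in $\mathbb R^2$ at the two ends of the window. These lines depend smoothly on $k$, since $E$ lies in a gap on both sides. Let $\vartheta_-(k)$ and $\vartheta_+(k)$ be their angles. Over one period of $k$, the difference $\vartheta_+-\vartheta_-$ changes by $\pi m$ for some integer $m$. Hence

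$$\beta(k)=\vartheta_+(k)-\vartheta_-(k)+\pi/2-mk/2$$

is periodic. It can be taken bounded independently of $r$, since changing $r$ only shifts $k$ in $\vartheta_+$.

The transfer matrix across one column is $\mathsf M(d_x-E)$, where $\mathsf M(e)=\begin{pmatrix}e&-1\\1&0\end{pmatrix}$. Direct multiplication shows that, for $|\vartheta|<\pi/2$,

$$\mathsf M(e_1)\mathsf M(e_2)\mathsf M(e_1)=-\operatorname{Rot}(\vartheta),\qquad e_1=\frac{1-\sin\vartheta}{\cos\vartheta},\quad e_2=\cos\vartheta .$$

For large $r$, we use $r$ such triples with $\vartheta=\beta/r$. The window then rotates lines by $\beta(k)$.

Let $\Theta(k,\lambda)$ be the angle between the two decaying solutions at the right end of the window. Eigenvalues occur exactly when $\Theta\in\pi\mathbb Z$, and by construction $\Theta(k,E)=\pi/2-mk/2$ modulo $\pi$.

Approximate the $d_x$ in $C^1$ by trigonometric polynomials, which makes the hopping range finite, and take $\Delta$ small. For $\lambda\in I$, either $m=0$ and there are no eigenvalues, or $\partial_k\Theta$ has a fixed nonzero sign. By Sturm monotonicity, $\partial_\lambda\Theta$ also has a fixed nonzero sign. All modes in $I$ therefore have nonzero velocities of one sign. By Eq. (2), there are $|c_j|$ of them and that sign is the sign of $c_j$.

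For $H_j^\sharp$, Eq. (11) holds without cuts and gives $Q^\uparrow-Q^\downarrow=c_jT\int g^2/2\pi$. The kernel of $u^\sharp=e^{-iH_j^\sharp T}g(H_j^\sharp)$ for a displacement $d$ against the flow is a Fourier integral without stationary phase. Its Hilbert–Schmidt norm is $O((|d|+T)^{-\ell})$ for every $\ell$. The number of atoms crossing against the flow is thus $O(1)$, and

$$\|\theta u^\sharp\bar\theta\|_{\rm HS}^2=\max(c_j,0)\,\frac{T}{2\pi}\int g^2+O(1). \tag{12}$$

*Step 2: insertion into the trap.* Let $\chi_j'$ project on the columns between lanes $j-1$ and $j$. Choose $K$ so that $H$ agrees there with a magnetic translate of $H_j^\sharp$, with the window in the middle. The norm and range of $K$ are bounded independently of $L$.

Between consecutive windows, and beyond the outermost ones, $H$ now agrees with one of the $\tilde H_j$. By Lemma 1(ii), $\|1_xP_I\|$ decays exponentially with the distance from the windows. The same holds for $H_j^\sharp$ and its window. The lanes are at distance at least $cL$ from the windows, so Lemma 2(a) gives

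$$\|\chi_j'(u-u^\sharp)\|\le C(1+T)e^{-cL}.$$

Apply Lemma 2(b) with $\ell=1$ to this difference, to $u$ on the lane columns, and to $u^\sharp$ outside $\chi_j'$. All resulting Hilbert–Schmidt errors have square at most $CL(1+T)^2e^{-cL}$. After decreasing $c$, it follows that for $T\le e^{cL}$ the number $Q(T)$ equals the sum of Eq. (12) over $j$, up to $O(1)$. ∎

## IV. Detection methods

### A. Strip populations

The strips are macroscopically separated, so their populations can be read from density images. The action $A_j$ determines how long a population imbalance is guaranteed to last.

**Theorem 3.** *Let $\Lambda_j$ be an inner lane and $\Xi=1_{x\le x_j}$.*

*(a) For every $A'<A_j$, the cut and $\Delta$ can be chosen so that every normalized state in the range of $P_I$ satisfies, for all $U$ and $K$,*

$$|\langle\Xi\rangle_T-\langle\Xi\rangle_0|\le CTe^{-A'L}.$$

*(b) Let $\alpha=p/q$ and $w=0$, so that Eq. (5) applies. For every $A^*>A_j$, some fixed $R$ and all large $L$, there are $K$ and a state in the range of $P_I$ with $\langle\Xi\rangle_0=1-o(1)$ and $\langle\Xi\rangle_T=o(1)$ at some $T\le e^{A^*L}$.*

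*Proof.* (a) Use Eq. (9) with $A_j$ in place of $A$. It gives $\|P_I[H,\Xi]P_I\|\le C\varepsilon^2$, and we integrate in time.

(b) Choose the momentum $k_*$ at which the transfer matrix over one magnetic period has trace of modulus $|F|-2$. The same $k_*$ works throughout the lane, because $F$ has a fixed sign in a gap. By Eq. (5), this matrix has spectral radius $e^{q\gamma_0}$.

Let $H_\Lambda$ be the restriction of $H(k_*)$ to the lane columns $x_-\le x\le x_+$. Removing two bonds from the gapped operator $\tilde H_j(k_*)$ has rank four, so $H_\Lambda$ has at most four eigenvalues near $E$. Given a small $d>0$, we can therefore choose $E'$ within $5d$ of $E$ and at distance at least $d$ from $\operatorname{spec}H_\Lambda$. Set $\mathcal G=(H_\Lambda-E')^{-1}$ and $\kappa=\mathcal G(x_+,x_-)$.

By Cramer's rule, $1/|\kappa|=|\det(H_\Lambda-E')|$, which is the modulus of an entry of the transfer matrix across the lane. Split that product into blocks of $\ell$ magnetic periods. For large $L$, each block has norm at most $Ce^{\ell q\gamma_0}$, with $\gamma_0$ evaluated at the local energy and $C$ independent of $\ell$. Taking $\ell$ large and $d$ small gives

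$$1/|\kappa|\le e^{A^{**}L}\qquad\text{for some }A^{**}<A^*. \tag{13}$$

Let $K$ disconnect the columns $x_--1,\dots,x_++1$ from the rest. Let it also add potentials that set the two outer diagonal entries at $k_*$ to $E'+\mathcal G(x_\pm,x_\pm)$. Call the resulting finite Jacobi matrix $\mathcal J$. The vectors $f_\pm=|x_\pm\pm1\rangle+\mathcal G|x_\pm\rangle$ have norms between $1$ and $C$ and satisfy

$$(\mathcal J-E')f_\pm=-\kappa\,|x_\mp\mp1\rangle. \tag{14}$$

Both vectors solve the eigenvalue equation on the lane. By Lemma 1(i), each is bounded there by its values at the two ends times exponentially decaying factors. In particular, both are exponentially small in the middle of the lane. Their Wronskian is constant and has modulus $|\kappa|$, so $\kappa$ is exponentially small. The values of $f_\pm$ at the opposite end are $\kappa$ and $0$. Hence, up to $o(1)$ in norm, $f_-$ lies to the left of the cut and $f_+$ to the right.

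By interlacing, $\mathcal J$ has at most two eigenvalues in $(E'-d,E'+d)$. By Eq. (14), $f_\pm$ lie within $|\kappa|/d$ of the corresponding spectral subspace, so their projections span it. Equation (14) also gives

$$\langle f_\pm|\mathcal J-E'|f_\pm\rangle=0,\qquad\langle f_+|\mathcal J-E'|f_-\rangle=-\kappa .$$

Projecting on the subspace changes these numbers by $O(\kappa^2)$. There, $\mathcal J-E'$ therefore acts as $-\kappa'(\sigma_x+o(1))$, with $\kappa'=\kappa/(\|f_-\|\|f_+\|)$. It transfers $f_-$ to $f_+$ at $T=\pi/(2|\kappa'|)$, which is at most $e^{A^*L}$ by Eq. (13). By continuity in $k$, a sufficiently narrow wave packet around $k_*$ does the same. ∎

For the trap $v=V_0|s|^\delta$, an off-center lane has

$$A_j=\frac1{\delta V_0^{1/\delta}}\int\gamma_w(\lambda)\,(E-\lambda)^{1/\delta-1}\,d\lambda ,$$

where the integral runs over the local energies of the lane. This action vanishes as $\delta\to\infty$, so the additional protection is lost in the hard-wall limit.

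### B. Bragg spectroscopy

Now let $(U,K)$ be random and stationary along $y$, with arbitrary correlations. For covariant operators, the trace per unit length is $\mathcal T(B)=\mathbb E\sum_x\langle x,0|B|x,0\rangle$. We write $\|B\|_2^2=\mathcal T(B^\dagger B)$ and $B_\xi=e^{-i\xi Y}Be^{i\xi Y}$.

Let $P^-$ and $P^+$ be the parts of $P_I$ below and above a Fermi energy $\mu$. At momentum transfer $\xi$, the Bragg weight per unit length of transitions within $I$ is

$$S_\mu(\xi)=\mathcal T\big(P^-P^+_\xi\big).$$

This is a low-frequency part of the static structure factor. The topological bound of Onishi and Fu [22] concerns the gapped bulk and is quadratic in momentum. The following edge bound is linear.

**Theorem 4.** *Take $A'$ and $\Delta$ as in Theorem 1, and let $\varphi\in C_c^\infty(I_0)$ be a probability density. For large $L$ and $0<\xi\le1$,*

$$\int\varphi(\mu)S_\mu(\xi)\,d\mu\ \ge\ \frac{N\xi}{2\pi}-CL\xi^2-Ce^{-A'L/4}. \tag{15}$$

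The slope is thus at least $N/2\pi$, up to a vanishing error, throughout the range $e^{-A'L/4}\ll\xi\ll1/L$.

*Proof.* Put $\chi=\sum_{c_j>0}\chi_j$ and $M_\pm=h(H)P^\pm$. Lemma 1 and Eq. (9) give

$$\|\chi\|_2+\|P_I\|_2\le C\sqrt L,\qquad\|[H,\chi]P_I\|_2\le C\varepsilon. \tag{16}$$

Since $0\le\chi\le1$ and the trace of a product of two positive operators is nonnegative,

$$S_\mu\ge\mathcal T\big(M_-\chi M_-\,(M_+^2)_\xi\big)-\mathcal T\big(M_+\chi M_+\,(M_-^2)_\xi\big). \tag{17}$$

Moving $\chi$ to the left in these terms costs at most $C\sqrt L\,\|[M_\pm,\chi]\|_2$.

To estimate this cost, let $P(d\lambda)$ be the spectral measure of $H$ and let $dm=\mathcal T(\chi P(d\lambda)\chi P(d\lambda'))$. This is a positive measure of mass $O(L)$, and $\|[f(H),\chi]\|_2^2=\int|f(\lambda)-f(\lambda')|^2dm$.

For the functions defining $M_\pm$, the average of $|f(\lambda)-f(\lambda')|^2$ over $\mu$ is at most $C|\lambda-\lambda'|$. It vanishes unless $\lambda$ or $\lambda'$ lies in $I$. The Cauchy–Schwarz inequality and Eq. (16) give

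$$\int\varphi(\mu)\,\|[M_\pm,\chi]\|_2^2\,d\mu\le C\sqrt L\,\varepsilon .$$

The averaged cost is therefore $O(L^{3/4}\varepsilon^{1/2})$.

Define $b=h^2$ and $a(\lambda)=h(\lambda)^2\int_\lambda^\infty\varphi$. We have $M_-^2+M_+^2=b(H)$, and $M_-^2$ averages to $a(H)$. Up to the cost above, the average of the right side of Eq. (17) is

$$\mathcal T\big(\chi[a(H)b(H)_\xi-b(H)a(H)_\xi]\big)=\xi\,\mathcal T\big(\chi[a(H)\partial b(H)-b(H)\partial a(H)]\big)+O(L\xi^2),$$

where $\partial B=i[B,Y]$.

Insert $\partial e^{i\tau H}=i\int_0^\tau e^{i(\tau-s)H}(\partial H)e^{isH}ds$ and move $e^{isH}$ around the trace. By Eq. (16), $\|[e^{isH},\chi]P_I\|_2\le C|s|\varepsilon$. Hence

$$\mathcal T\big(\chi\, a(H)\,\partial b(H)\big)=\mathcal T\big(\chi\,(ab')(H)\,\partial H\big)+O(\sqrt L\,\varepsilon),$$

and likewise with $a$ and $b$ exchanged. Finally, $ab'-ba'=\varphi$. The operator $\chi\,\partial H$ is the sum of the currents through all horizontal lines, so stationarity and Lemma 3 give

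$$\mathcal T\big(\chi\varphi(H)\partial H\big)=\sum_{c_j>0}\mathbb E\operatorname{tr}(\varphi(H)J_j)=\frac N{2\pi}+O(L\varepsilon).$$

Since $A''>A'$, the powers of $L$ in front of $\varepsilon^{1/2}$ and $\varepsilon$ are absorbed, and Eq. (15) follows. ∎

## V. Conclusion

A smooth boundary is sensitive to every Hall gap that the local Fermi energy passes through. Counterpropagating modes in different strips remain ballistic for exponentially long times under all perturbations in our class, while extra pairs within one strip can be removed. The optimal number of protected channels is given by Eq. (3). It can far exceed the Chern number of the core, and it bounds both the response to a quench and the Bragg signal.

The results concern noninteracting atoms in a stripe and require spectral gaps in the lanes. They are asymptotic in $L$, and we make no quantitative claim for the 100-site lattices of Ref. [2]. The optimality proofs use perturbations that are strong between the lanes. The exponent $A_j$ is shown to be exact for strip populations at rational flux and $w=0$; we have not shown that the conductance itself must drop at time $e^{AL}$. Mobility gaps, interactions and fully closed traps are not treated here.
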